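\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Spherical drops as the large surface tension limit\\ of two-phase Navier--Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a viscous drop moving in another viscous liquid, in dimension two or three and at arbitrary Reynolds number. We prove that, as the surface tension $\sigma$ tends to infinity, all varifold solutions converge to the solution of a relaxed system in which the drop is a sphere. Convergence holds as long as the limit is regular, hence for all times in dimension two. For well-prepared data the deformation is $O(1/\sigma)$, and we identify its leading term. For a dense class of ill-prepared data, we show that capillary waves die out on the time scale $\sigma^{-1/4}$ and that the limit is unchanged.
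\end{abstract}

\section{Spherical drops as a singular limit}

Drops of one liquid in another are met in emulsions, in solvent extraction and in microfluidics. Much of their theory starts by assuming that they are spheres. This is the case for the settling velocity of Hadamard and Rybczy\'nski \cite{Had,Ryb}, and for Taylor's viscosity law \cite{Tay32}. The reason given is that surface tension dominates the other stresses. A sphere cannot satisfy all the interface conditions, so the balance of normal stress is set aside, and is used afterwards to compute a small deformation \cite{Tay34,TA}. Our purpose is to justify this procedure for time-dependent flows, with no smallness assumption on the velocity.

Let $E(t)\subset\R^d$, $d=2,3$, be the drop and $\chi$ its indicator function. The density $\rho$ and viscosity $\mu$ take positive constant values $\rho_-,\mu_-$ inside the drop and $\rho_+,\mu_+$ outside. Once the hydrostatic pressure is removed, gravity acts through a force $\chi G$ with $G\in\R^d$. The full model is
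\begin{equation}\label{full}
\begin{aligned}
\rho(\pa_tu+u\cdot\na u)-\dv \mathrm T(u,p)=\chi G,\qquad \dv u=0&\quad\text{off }\pa E(t),\\
[u]=0,\qquad [\mathrm T(u,p)]n=\sigma Hn&\quad\text{on }\pa E(t),
\end{aligned}
\end{equation}
and $\pa E(t)$ is transported by $u$. Here $\mathrm T(u,p)=2\mu\D u-p\,\mathrm{Id}$, where $\D u$ is the symmetric gradient. The vector $n$ is the outer normal, $H=\dv_{\pa E}n$, and $[\cdot]$ is the outer trace minus the inner one. The drop has the volume of the unit ball $B$. We write $S=\pa B$, $r=|x|$ and $e=x/r$.

Classical solutions of \eqref{full} are known for short times or near equilibrium \cite{DS,PS}, and steady falling drops for small density differences \cite{Bem,EKS}. For large data and long times one has the varifold solutions of Abels \cite{Abe}. Fischer and Hensel \cite{FH} proved that these agree with a strong solution of \eqref{full} while it exists, through an estimate whose constant depends on $\sigma$. The closest result on the limit $\sigma\to\infty$ that we know of is due to Disconzi and Ebin \cite{DE}. It concerns smooth, well-prepared motions of an inviscid drop in vacuum, for short times. We know of no such result for \eqref{full}.

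Which system should hold in the limit? Burtea and G\'erard-Varet \cite{BG} recently introduced a consistent model for spherical gas bubbles, and built its weak solutions. They restrict the normal velocity of the interface to a finite-dimensional space, keep the balance of tangential stress, and keep only the corresponding moments of the normal stress. See \cite{BG2} for a variational derivation, and \cite{LH} for another model with spherical bubbles. In these works sphericity is imposed. For a drop, in coordinates that follow its center, the same relaxation gives
\begin{equation}\label{relaxed}
\begin{aligned}
\rho_B\big(\pa_tw+(w-U)\cdot\na w\big)-\dv\mathrm T(w,p)=1_BG,\qquad\dv w=0&\quad\text{off }S,\\
[w]=0,\qquad w\cdot e=U\cdot e&\quad\text{on }S,\\
[\mathrm T(w,p)]e=fe,\qquad\textstyle\int_Sfe=0&\quad\text{on }S.
\end{aligned}
\end{equation}
Here $\rho_B,\mu_B$ are the coefficients for $E=B$. The velocity $U(t)$ of the center and the scalar constraint force $f$ are unknowns. Adding a constant to the inner pressure, we normalize $\int_Sf=0$.

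We show that \eqref{relaxed} is the limit of \eqref{full}. Besides the relaxation itself, we borrow from \cite{BG} the splitting of velocity fields into tangent fields and harmonic gradients, and the use of the latter as test functions to gain time regularity. Harmonic gradients will control $\pa_tf$, and they will also carry the capillary waves.

\section{Statement of the main results}

\subsection{Functional spaces}
We write $\|\cdot\|$ for the $L^2(\R^d)$ norm, and $H^k_*$ for the fields that are $H^k$ on each side of $S$. Let
\[
\HH:=\{w\in L^2(\R^d):\ \dv w=0,\ \ w\cdot e=U\cdot e\text{ on }S\text{ for some }U\in\R^d\},
\]
with scalar product $\int\rho_Bw\cdot w'$, and let $\mathbb P$ be the orthogonal projection onto $\HH$. Necessarily $U=U[w]:=|B|^{-1}\int_Bw$. On the dense subspace $\HH^1:=\HH\cap H^1(\R^d)$, the form $\mathfrak a(w,\phi):=\int2\mu_B\D w:\D\phi$ defines a nonnegative self-adjoint operator $A$. Its domain $\HH^2$ embeds in $H^2_*$, see Appendix \ref{appA}.

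Let $Y$ be a function on $S$ with no spherical harmonics of degree $0$ or $1$. We denote by $q[Y]$ the function that is harmonic off $S$, decays at infinity, and satisfies $\pa_rq=Y$ on both sides of $S$. Its traces have no harmonics of degree one, so the piecewise gradient $\na q[Y]$ is orthogonal to $\HH$. These gradients and $\HH$ together span a dense subspace of the divergence-free fields of $L^2$. We set $\cL:=-\Delta_S-(d-1)$. This operator acts on the angular variable and annihilates harmonics of degree one.

For $R\in SO(d)$, let $w^R(x):=Rw(R^{-1}x)$. We call $w_0\in\HH^2$ \emph{admissible} if $R\mapsto w_0^R\in\HH^2$ is smooth. Zero is admissible, and averaging over rotations shows that admissible fields are dense in $\HH^2$. Let $Z_{ij}w$ be the derivative of $w^R$ along rotations of the $(i,j)$ plane, and set $w^\sharp:=-\sum_{i<j}Z_{ij}^2w-(d-1)w$. Then $w^\sharp\cdot e=\cL(w\cdot e)$.

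\begin{proposition}\label{prop_limit}
Let $w_0$ be admissible. System \eqref{relaxed} has a unique maximal solution $w\in C([0,T^*);\HH^2)\cap H^1_{loc}([0,T^*);\HH^1)$ with $w(0)=w_0$. If $d=2$, then $T^*=\infty$. For every $T<T^*$,
\begin{equation}\label{reg}
w,\ w^\sharp\in L^2(0,T;W^{1,\infty}(\R^d)),\qquad f\in W^{1,1}(0,T;C^1(S)).
\end{equation}
\end{proposition}

\subsection{Definition of weak solutions}
A \emph{pair} $(E,V)$ consists of a set $E$ with $|E|=|B|$ and a finite nonnegative measure $V$ on $\R^d\times\mathbb S^{d-1}$ such that
\begin{equation}\label{compat}
\int\xi(x)\cdot s\,dV(x,s)=\int_E\dv\xi\qquad\forall\xi\in C^1_c(\R^d;\R^d).
\end{equation}
The basic example is the surface measure of $\pa^*E$, with $s=n$. In general the mass $|V|$ is at least the perimeter $P(E)$. The \emph{deficit} and the \emph{first variation} are
\[
\cD:=|V|-|S|\ge0,\qquad\delta V[\psi]:=\int(\mathrm{Id}-s\otimes s):\na\psi\,dV .
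\]

\begin{definition}[cf.\ \cite{Abe,FH}]
Let $|E_0|=|B|$ and $P(E_0)<\infty$, and let $u_0\in L^2$ be divergence-free. A varifold solution on $[0,T]$ consists of $\chi=1_E\in C([0,T];L^1)$, a divergence-free $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and a weakly measurable family $V_t$. We require that $E(0)=E_0$, that $(E(t),V_t)$ be a pair for a.e.\ $t$, and that $\pa_t\chi+\dv(\chi u)=0$. Moreover, with $u(0)=u_0$ and $|V_0|=P(E_0)$, for a.e.\ $t$,
\begin{gather}
\Big[\int\rho u\cdot\psi\Big]_0^t=\int_0^t\!\int\big(\rho u\cdot(\pa_t\psi+u\cdot\na\psi)-2\mu\D u:\D\psi+\chi G\cdot\psi\big)-\sigma\int_0^t\delta V[\psi]\label{mom}
\end{gather}
for all divergence-free $\psi\in C_c^\infty([0,T]\times\R^d)$, and
\begin{equation}\label{energy}
\Big[\frac12\int\rho|u|^2+\sigma\cD\Big]_0^t+\int_0^t\!\int2\mu|\D u|^2\le\int_0^t\!\int\chi G\cdot u .
\end{equation}
\end{definition}

Classical solutions with finite energy are varifold solutions. Varifold solutions exist for all data and all $\sigma$ and $T$. For equal densities this is due to Abels \cite{Abe}, and we give a proof in our setting in Appendix \ref{appB}.

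\subsection{Convergence to the relaxed system}
A set with small deficit has a well-defined \emph{center}, which is a localized barycenter (Lemma \ref{lem_coer}). We denote by $y(t)$ the center of $E(t)$, and translate so that $y(0)=0$. \emph{In the next two theorems, $u$ and $\chi$ stand for $u(t,y(t)+\cdot)$ and $\chi(t,y(t)+\cdot)$.} We fix an admissible $w_0$ and a time $T<T^*$, and we set $X(t):=\int_0^tU[w]$.

\begin{theorem}[well-prepared data]\label{thm1}
There exist $C$ and $\sigma_0$, depending only on $w_0,T,G,\rho_\pm,\mu_\pm$, with the following property. Let $\sigma\ge\sigma_0$, and consider any varifold solution with
\[
\mathcal E_0:=\|u_0-w_0\|^2+\sigma\big(P(E_0)-|S|\big)\le1 .
\]
Then, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{rate}
\|u-w\|^2+|y-X|^2+\sigma\cD+\sigma\|\chi-1_B\|_{L^1}^2+\int_0^t\|\na(u-w)\|^2\le C\Big(\mathcal E_0+\frac1\sigma\Big).
\end{equation}
Moreover, if $\sigma\to\infty$ with $\mathcal E_0=O(1/\sigma)$, then
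\begin{equation}\label{taylor}
\sigma(\chi-1_B)\rightharpoonup(\cL^{-1}f)\,\mathcal H^{d-1}|_S
\end{equation}
as measures on $(0,T)\times\R^d$, where $\cL^{-1}f$ has no harmonics of degree $0$ or $1$.
\end{theorem}

\begin{remark}
The theorem covers a spherical drop released from rest, for any $G$. Formula \eqref{taylor} is a weak form of the deformation law $r\simeq1+\sigma^{-1}\cL^{-1}f$ of \cite{Tay34,TA}. It shows that the term $1/\sigma$ in \eqref{rate} is optimal whenever $f\not\equiv0$.
\end{remark}

\begin{theorem}[ill-prepared data]\label{thm2}
Let $Y_0$ and $\zeta_0$ be finite sums of spherical harmonics of degree at least two. Consider varifold solutions, with $\sigma\to\infty$, whose data satisfy
\[
u_0\to w_0+\na q[Y_0]\ \text{ in }L^2,\qquad\sqrt\sigma(1_{E_0}-1_B)\rightharpoonup\zeta_0\mathcal H^{d-1}|_S,\qquad\sigma\big(P(E_0)-|S|\big)\to\frac12\int_S\zeta_0\cL\zeta_0 .
\]
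There are explicit fields $v$ with $\|v(t)\|\le C\exp(-c\sigma^{1/4}t)$, where $C,c>0$ do not depend on $\sigma$, such that
\[
u-w-v\to0\quad\text{in }L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\]
Moreover, $y\to X$ uniformly, and $\sigma\cD\to0$ in $L^\infty(t_0,T)$ for every $t_0>0$.
\end{theorem}

\begin{remark}
The assumptions on $E_0$ hold for the set $\{r<1+\sigma^{-1/2}\zeta_0\}$, after a dilation and a translation of size $O(1/\sigma)$. The velocities $w_0+\na q[Y_0]$ are dense among divergence-free $L^2$ fields. We do not treat all finite-energy data, nor several drops, nor times beyond $T^*$ when $d=3$.
\end{remark}

\section{Strategy of proof}
We use a relative energy, in the spirit of \cite{FH}, but all constants must be independent of $\sigma$. In Section \ref{sec_prelim} we deduce from the isoperimetric inequality of Fusco and Julin \cite{FJ} that the deficit alone controls the distance to a sphere. We then linearize $\delta V$ with an error $O(\cD)$. The linear term vanishes on $S$ exactly when the test field satisfies the constraint of the relaxed system. This is why $w$ can be used in \eqref{mom} in spite of the factor $\sigma$.

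The price is the work of $f$ against $u$. Since $\int_Sfe=0$, this work is a time derivative up to small terms, provided that $\pa_tf$ is integrable. We prove this bound in Section \ref{sec_limit}, and Theorem \ref{thm1} in Section \ref{sec_rel}.

In Section \ref{sec_waves} we add the capillary waves to $w$. Their harmonic velocities jump tangentially across $S$, which creates a boundary layer that damps them. A similar mechanism is known for acoustic waves \cite{DGLM}.

\section{Preliminaries}\label{sec_prelim}
We set $m:=\min(|r-1|,1)$. We fix a smooth $\beta(r)\in[0,1]$, equal to $1$ for $|r-1|\le\frac14$ and supported in $|r-1|<\frac12$. We also fix $\Theta\in C_c^\infty(\R^d;\R^d)$ with $\Theta(x)=x$ for $r\le2$.

\subsection{Sets with small deficit}
\begin{lemma}\label{lem_coer}
There are $d_0,d_1>0$ such that, if $|E|=|B|$ and $P(E)-|S|\le d_0$, exactly one point $y$ satisfies $\int_E\Theta(x-y)\,dx=0$ and $|E\triangle(B+y)|\le d_1$. We call it the center of $E$. If the center is $0$ and $(E,V)$ is a pair, then, with $a:=\|\chi-1_B\|_{L^1}$,
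\begin{equation}\label{coer}
\int\big(|s-e|^2+m^2\big)dV+\int|\chi-1_B|\,m+a^2\le C\cD .
\end{equation}
\end{lemma}
\begin{proof}
Let $J(y):=\int|\chi-1_{B+y}|\,m(x-y)\,dx$. Separating the layer $m\le\sqrt J$ from the rest gives $|E\triangle(B+y)|^2\le CJ(y)$. By \cite[Theorem 1.1]{FJ}, there is $y_*$ with
\[
\frac12\int_{\pa^*E}\Big|n-\frac{x-y_*}{|x-y_*|}\Big|^2=P(E)-\int_E\frac{d-1}{|x-y_*|}\le C\big(P(E)-|S|\big).
\]
Since $|S|=\int_B(d-1)/r$ and $|E|=|B|$, the middle term equals
\[
P(E)-|S|+(d-1)\int|\chi-1_{B+y_*}|\,\big||x-y_*|^{-1}-1\big| .
\]
Hence $J(y_*)\le C(P(E)-|S|)$.

On the ball $|y-y_*|\le\frac12$, the map $y\mapsto\int_E\Theta(x-y)$ differs from $|B|(y_*-y)$ by at most $C|E\triangle(B+y_*)|$ in $C^1$. For small $d_0$ it has exactly one zero $y$ there, and $|y-y_*|^2\le CJ(y_*)$. If $d_1$ is small, every point with $|E\triangle(B+y)|\le d_1$ lies in that ball. This defines the center. Since $m$ is $1$-Lipschitz,
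\[
J(y)\le J(y_*)+|y-y_*|\,|E\triangle(B+y_*)|+C|y-y_*|^2\le C\big(P(E)-|S|\big).
\]
This bounds the last two terms of \eqref{coer}.

For the first term, take $\xi:=\beta(r)(1-(r-1)^2)e$. Then $1-s\cdot\xi\ge c(|s-e|^2+m^2)$ and $|\dv\xi-(d-1)|\le Cm$. By \eqref{compat},
\[
\int(1-s\cdot\xi)\,dV=\cD-\int(\chi-1_B)\big(\dv\xi-(d-1)\big)\le\cD+CJ(0).\qedhere
\]
\end{proof}

Let $\varrho_n$ be radial mollifiers. For a Lipschitz field $\psi$, we set $\delta^+V[\psi]:=\limsup_n\delta V[\varrho_n*\psi]$. We also set $\cT:=\int\beta|s-e|^3dV$.

\begin{lemma}\label{lem_var}
Let $(E,V)$ be a pair as in Lemma \ref{lem_coer}, with center $0$. Let $\psi$ be bounded, Lipschitz and divergence-free, with $\psi^\sharp$ continuous. Write $\na\psi=b\otimes e+M$, where $b\cdot e=0$ and $b$ is supported in $|r-1|\le\frac18$ (possibly $b=0$). Then
\begin{equation}\label{var}
\Big|\delta^+V[\psi]-\int(\chi-1_B)\frac{\beta}{r^2}\cL(\psi\cdot e)\Big|\le C\|M\|_\infty\cD+C\|b\|_\infty\cT .
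\end{equation}
\end{lemma}
\begin{proof}
Mollification commutes with rotations, and it preserves the form of $\na\psi$ up to $O(\|b\|_\infty/n)$. So we may assume that $\psi$ is smooth and that $\beta=1$ on the support of $b$. We have $\delta V[\psi]=-\int s\cdot\D\psi\,s\,dV$. By \eqref{coer}, inserting a factor $\beta$ in this integral costs $O(\|M\|_\infty\cD)$.

Let $\xi:=2\D\psi\,e-(e\cdot\D\psi\,e)e$. Since $1-s\cdot e=\frac12|s-e|^2$,
\[
s\cdot\D\psi\,s=s\cdot\xi+(s-e)\cdot\D\psi\,(s-e)-\tfrac12|s-e|^2\,e\cdot\D\psi\,e .
\]
The last two terms are bounded by $C|M||s-e|^2+C|b||s-e|^3$. Up to the right-hand side of \eqref{var}, $\delta V[\psi]$ therefore equals $-\int_E\dv(\beta\xi)$.

With $h:=\psi\cdot e$, we have
\[
\xi=\big(\na h-(\pa_rh)e\big)+\big(e\cdot\na\psi-\psi\cdot\na e\big).
\]
The first bracket has divergence $r^{-2}\Delta_Sh$. The second has divergence $-\psi\cdot\na\dv e=(d-1)r^{-2}h$. Hence
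\[
\dv(\beta\xi)=-\beta r^{-2}\cL h+\beta'\,e\cdot\D\psi\,e .
\]
The flux of $\psi$ through every sphere vanishes, so $\int_B\dv(\beta\xi)=\int_S\pa_rh=0$. We may thus replace $\int_E$ by $\int(\chi-1_B)$. The term with $\beta'$ is then $O(\|M\|_\infty\cD)$ by \eqref{coer}.
\end{proof}

\subsection{A priori estimates and moving frame}
Under the assumptions of either theorem, \eqref{energy} and Gronwall's lemma give
\begin{equation}\label{apriori}
\|u\|_{L^\infty(0,T;L^2)}+\|u\|_{L^2(0,T;H^1)}+\|\sigma\cD\|_{L^\infty(0,T)}\le C .
\end{equation}
By lower semicontinuity, $P(E(t))-|S|\le C/\sigma$ for every $t$. So $y(t)$ is defined for large $\sigma$. The transport equation shows that $\int\chi\,\Theta(x-y)\,dx$ is Lipschitz in $t$, and the implicit function theorem shows that $y$ is Lipschitz.

\emph{From now on we work in the frame centered at $y(t)$.} In the transport equation and in \eqref{mom}, the operator $\pa_t+u\cdot\na$ becomes $\pa_t+(u-\dot y)\cdot\na$. Differentiating $\int\chi\Theta=0$ gives
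\[
|B|\dot y=\int_Bu+\int(\chi-1_B)\,(u-\dot y)\cdot\na\Theta .
\]
Together with \eqref{coer}, this yields
\begin{equation}\label{center}
a\le C\sigma^{-1/2},\qquad|\dot y|\le C,\qquad|\dot y-U[w]|\le C\big(\|u-w\|+a^{1/2}\big).
\end{equation}

\section{The relaxed system}\label{sec_limit}
We prove Proposition \ref{prop_limit}. By Lemma \ref{lem_ell}, system \eqref{relaxed} is equivalent to
\[
w'+Aw+\mathcal B(w,w)=\mathbb P(\rho_B^{-1}1_BG),\qquad\mathcal B(w,v):=\mathbb P\big((w-U[w])\cdot\na v\big).
\]
With $\dot w:=\pa_tw+(w-U)\cdot\na w$, a solution satisfies
\begin{equation}\label{weaklim}
\int\rho_B\dot w\cdot\phi+\mathfrak a(w,\phi)=\int_BG\cdot\phi-\int_Sf\,\phi\cdot e\qquad\text{for all divergence-free }\phi\in H^1 .
\end{equation}

\subsection{Existence}
Let $\mathbb X_T:=C([0,T];\HH^2)\cap H^1(0,T;\HH^1)$. If $v'+Av=F$, the usual estimates for a self-adjoint operator, applied to $v'$, give
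\begin{align}
\|v\|_{\mathbb X_T}&\le C\big(\|v(0)\|_{\HH^2}+\|F(0)\|+\|F'\|_{L^1(0,T;\HH)}\big),\label{lin1}\\
\|\sqrt t\,v'\|_{L^2(0,T;\HH^2)}&\le C\big(\|v(0)\|_{\HH^2}+\|F\|_{H^1(0,T;\HH)}\big),\label{lin2}
\end{align}
with $C$ uniform for bounded $T$. By the Sobolev embeddings, $\mathcal B$ is bounded from $\HH^1\times\HH^2$ and from $\HH^2\times\HH^1$ to $\HH$. Hence
\[
\|\mathcal B(w,v)'\|_{L^1(0,T;\HH)}\le\sqrt T\,\|\mathcal B(w,v)'\|_{L^2(0,T;\HH)}\le C\sqrt T\,\|w\|_{\mathbb X_T}\|v\|_{\mathbb X_T}.
\]
The contraction principle gives a unique solution, on a time that depends only on $|G|$ and $\|w_0\|_{\HH^2}$. The fixed point map is polynomial. By the implicit function theorem, applied finitely many times, $(w_0,G)\mapsto w\in\mathbb X_T$ is smooth near the given data for each $T<T^*$.

Let $d=2$. As $w-U$ is tangent to $S$, we have $(\mathcal B(w,v),v)_\HH=0$. So $w$ is bounded in $L^\infty\HH\cap L^2\HH^1$ on bounded intervals. Ladyzhenskaya's inequality gives
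\[
|(\mathcal B(w',w),w')_\HH|\le C\|\na w\|\,\|w'\|\,\|w'\|_{H^1},
\]
and so $w'$ is bounded in $L^\infty\HH\cap L^2\HH^1$ as well. In particular $w$ is bounded in $\HH^1$. Finally, $\|\mathcal B(w,w)\|\le C\|w\|_{\HH^1}^{3/2}\|w\|_{\HH^2}^{1/2}$, so the equation bounds $\|w\|_{\HH^2}$. Thus $T^*=\infty$.

\subsection{Regularity of the constraint force}
We have $\dot w\in L^2(0,T;H^1_*)$. By Lemma \ref{lem_ell} and \eqref{lin2},
\begin{equation}\label{regw}
w\in L^2(0,T;H^3_*),\qquad\sqrt t\,w'\in L^2(0,T;H^2_*).
\end{equation}
Let $Y\in H^2(S)$ have no harmonics of degree $\le1$, and let $q:=q[Y]$, so that $\|\na q\|_{H^2_*}\le C\|Y\|_{H^2}$. Multiply \eqref{relaxed} by $\na q$ and integrate on each side of $S$. The terms with $\pa_tw$ and $G$ vanish by orthogonality. Denoting by $\mathfrak t$ the tangential stress, which is the same on both sides, we obtain
\[
\int_SfY=-\int\rho_B\big((w-U)\cdot\na w\big)\cdot\na q-\int_{\R^d\setminus S}2\mu_B\D w:\na^2q-\int_S\mathfrak t\cdot[\na q].
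\]
This determines $f$, which has no harmonics of degree $\le1$. The formula contains neither the pressure nor $\pa_tw$. We differentiate it and use the trace inequality:
\[
\|\pa_tf\|_{H^{-2}(S)}\le C\|w'\|_{H^1}+Ct^{-1/4}\|w'\|_{H^1}^{1/2}\|\sqrt t\,w'\|_{H^2_*}^{1/2}.
\]
The right-hand side is integrable by H\"older's inequality. Hence $f\in W^{1,1}(0,T;H^{-2}(S))$.

We conclude with a parameter trick, as in \cite{Ang}. The bounds on $f$ and in \eqref{regw} were obtained from $G$ and $w\in\mathbb X_T$ by bounded linear and bilinear operations. So $w$ and $f$ depend smoothly on $(w_0,G)$ in these norms too. The data $(w_0^R,RG)$ depend smoothly on $R$, and the corresponding solution is $(w^R,f\circ R^{-1})$. Therefore all angular derivatives of $w$ lie in $L^2(0,T;H^1\cap H^3_*)$, and all those of $f$ lie in $W^{1,1}(0,T;H^{-2}(S))$. Since $H^1\cap H^3_*\subset W^{1,\infty}$, this proves \eqref{reg}.\qed

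\section{Relative energy and convergence}\label{sec_rel}
In this section $v$ is either zero or the field constructed in Section \ref{sec_waves}. In both cases it is divergence-free, belongs to $H^1(0,T;H^1)$, has a bounded gradient, and satisfies $\|v\|\le C$. We set $z:=u-w-v$.

\subsection{The basic inequality}
Let $W_n:=\varrho_n*(w+v)$. By density, we may test \eqref{mom} with $W_n$ and the transport equation with $\frac12|W_n|^2$. We combine the two identities with \eqref{energy} and let $n\to\infty$, using Fatou's lemma for the surface term. For a.e.\ $t$,
\begin{equation}\label{RE}
\Big[\frac12\int\rho|z|^2+\sigma\cD\Big]_0^t+\int_0^t\!\int2\mu|\D z|^2\le\int_0^t\Big(\mathcal R[w]+\int\chi G\cdot z+\mathcal R[v]\Big),
\end{equation}
where
\[
\mathcal R[W]:=-\int\rho z\cdot\big(\pa_tW+(u-\dot y)\cdot\na W\big)-\int2\mu\D W:\D z+\sigma\,\delta^+V[W].
\]
By \eqref{weaklim} with $\phi=z$, we have $\mathcal R[w]+\int\chi G\cdot z=I_1+I_2+I_3+I_4$, where
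\begin{align*}
I_1&=-\int\rho z\cdot\big((u-w-\dot y+U)\cdot\na w\big),\\
I_2&=-\int(\rho-\rho_B)\dot w\cdot z-\int2(\mu-\mu_B)\D w:\D z+\int(\chi-1_B)G\cdot z,\\
I_3&=\int_Sf\,z\cdot e,\qquad I_4=\sigma\,\delta^+V[w].
\end{align*}
By Proposition \ref{prop_limit}, the function
\[
\Lambda:=1+\|w\|_{W^{1,\infty}}^2+\|w^\sharp\|_{W^{1,\infty}}+\|\dot w\|_{L^3}^2+\|\pa_tf\|_{L^\infty}
\]
belongs to $L^1(0,T)$. From \eqref{center} and the embedding $H^1\subset L^6$,
\[
|I_1|\le C\Lambda\big(\|z\|^2+\|v\|^2+a\big),\qquad|I_2|\le C(\Lambda a)^{1/2}\|z\|_{H^1}.
\]

For $I_4$, the constraint $w\cdot e=U\cdot e$ gives $\cL(w\cdot e)=0$ on $S$. Hence $|\cL(w\cdot e)|\le C\Lambda m$ on the support of $\beta$. Lemma \ref{lem_var} with $b=0$, together with \eqref{coer}, gives $|I_4|\le C\Lambda\sigma\cD$.

For $I_3$, let $F:=\beta(r)f(t,e)$. The condition $\int_Sfe=0$ allows us to replace $w$ by $\dot y$, so that $I_3=\int_B(u-\dot y-v)\cdot\na F$. By the transport equation,
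\begin{equation}\label{trick}
\int_B(u-\dot y)\cdot\na F=\frac d{dt}\int(\chi-1_B)F-\int(\chi-1_B)\pa_tF-\int(\chi-1_B)(u-\dot y)\cdot\na F .
\end{equation}
The last two terms are bounded by $C\Lambda a+Ca^{1/2}\|u-w\|$.

Let $\mu_*:=\min\mu_\pm$, and recall that $\|\na z\|^2=2\|\D z\|^2$. Altogether,
\begin{multline}\label{RE2}
\Big[\frac12\int\rho|z|^2+\sigma\cD\Big]_0^t+\frac{\mu_*}2\int_0^t\|\na z\|^2\\
\le C\big(a(0)+a(t)\big)+C\int_0^t\Lambda\big(\|z\|^2+\sigma\cD+a+\|v\|\big)+\int_0^t\mathcal R[v].
\end{multline}

\subsection{Proof of Theorem \ref{thm1}}
Take $v=0$. For any $\eta>0$, \eqref{coer} gives $a\le\eta\sigma\cD+C_\eta/\sigma$. We absorb $a(t)$ in the left-hand side of \eqref{RE2} and apply Gronwall's lemma. This bounds the terms of \eqref{rate} that involve $u-w$ and $\cD$. The other two follow from \eqref{coer} and \eqref{center}.

Now let $\mathcal E_0=O(1/\sigma)$. Then $\sigma a\le C$ and $\sigma\int|\chi-1_B|m\le C\sigma\cD\to0$. So the measures $\sigma(\chi-1_B)\,dx\,dt$ are bounded and tight, and any limit point $\pi$ is carried by $[0,T]\times S$. The identities $\int(\chi-1_B)=0$ and $\int(\chi-1_B)\Theta=0$ show that $\pi$ has no harmonics of degree $\le1$.

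Let $\psi\in C^\infty_c((0,T)\times\R^d)$ be divergence-free. By Lemma \ref{lem_var}, $\sigma\int_0^T\delta V[\psi]\to\int\cL(\psi\cdot e)\,d\pi$. On the other hand, \eqref{rate} and \eqref{center} allow us to pass to the limit in the other terms of \eqref{mom}. Comparing with \eqref{weaklim}, we find
\[
\int\cL(\psi\cdot e)\,d\pi=\int_0^T\!\int_Sf\,\psi\cdot e .
\]
Every spherical harmonic of positive degree is the normal trace of such a field, see \eqref{pol} below. This identifies $\pi$ and proves \eqref{taylor}.\qed

\section{Capillary waves}\label{sec_waves}
We set $\eps:=\sigma^{-1/2}$ and $\omega(t):=\exp(-c\sigma^{1/4}t)$, where $c>0$ is small.

\subsection{Construction of the waves}
\begin{lemma}\label{lem_wave}
For large $\sigma$, there are a divergence-free field $v$ and a function $\zeta(t,e)$, both smooth in time, with the following properties.
\begin{itemize}
\item[i)] $\zeta(t)$ lies in a fixed finite sum of spaces of harmonics of degree $\ge2$. We have $|\zeta|\le C\omega$, and $v\cdot e=\eps\pa_t\zeta$ on $S$. Moreover $\zeta(0)\to\zeta_0$, and $v(0)\to\na q[Y_0]$ in $L^2$.
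\item[ii)] $v$ is Lipschitz in $x$, with $v^\sharp$ continuous, and $\na v=b\otimes e+M$ as in Lemma \ref{lem_var}, where
\[
|v|+\eps|\pa_tv|+|M|\le C\omega(1+r)^{-d},\qquad|b|\le C\omega\,\sigma^{1/4}\exp(-c\sigma^{1/4}m).
\]
On the support of $\beta$, $|\cL(v\cdot e)-\eps\cL\pa_t\zeta|\le C\omega m$.
\item[iii)] For all divergence-free $\phi\in H^1$,
\[
\Big|\int\rho_B\pa_tv\cdot\phi+\mathfrak a(v,\phi)+\frac1\eps\int_S(\cL\zeta)\,\phi\cdot e\Big|\le C\omega\|\phi\|_{H^1}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
By linearity, it suffices to treat one real harmonic $Y$ of degree $\ell\ge2$. Set
\[
\ell_-=\ell,\qquad\ell_+=\ell+d-2,\qquad k=\ell_-\ell_+,\qquad\kappa=k-d+1>0 .
\]
Then $\cL Y=\kappa Y$, and $q[Y]$ equals $q_\pm=\mp r^{\mp\ell_\pm}Y/\ell_\pm$ on the two sides of $S$. For any profile $g(r)$, the field
\begin{equation}\label{pol}
\mathcal U[g]:=kr^{1-d}g\,Ye+r^{2-d}g'\,\na_SY
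\end{equation}
is divergence-free. Let $\lambda$ be a large complex number with argument close to $\pi/2$. Put $\alpha_\pm=\sqrt{\lambda\rho_\pm/\mu_\pm}$ and $\gamma_\pm=\sqrt{\rho_\pm\mu_\pm}$. On the two sides of $S$ we define
\begin{gather*}
\mathcal V=c_\pm\na q_\pm+\mathcal U[g_\pm],\qquad\Pi=-\lambda\rho_\pm c_\pm q_\pm,\\
g_\pm=-\frac{\theta\,\beta(4r-3)}{\rho_\pm\sqrt\lambda}\exp(-\alpha_\pm|r-1|),\qquad c_\pm=1+\frac{k\theta}{\rho_\pm\sqrt\lambda}.
\end{gather*}
Then $\mathcal V\cdot e=Y$ on both sides of $S$. Since $g_\pm'(1)=\pm\theta/\gamma_\pm$, the field $\mathcal V$ is continuous if and only if
\[
\frac{c_-}{\ell_-}+\frac{c_+}{\ell_+}=\theta\Big(\frac1{\gamma_-}+\frac1{\gamma_+}\Big).
\]
This linear equation determines $\theta=\theta_0+O(|\lambda|^{-1/2})$, with $\theta_0>0$.

Off $S$, the harmonic part solves $\lambda\rho_B\mathcal V-\dv\mathrm T(\mathcal V,\Pi)=0$ exactly. As $\mu_\pm\alpha_\pm^2=\lambda\rho_\pm$, the leading terms cancel for the other part. The residual is $O(|\lambda|^{1/2}\exp(-c|\lambda|^{1/2}m))$ and is supported in $m\le\frac18$. Its integral against $\phi$ is $O(\|\phi\|_{H^1})$, by the trace inequality on spheres.

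On $S$, we have $\mu_+g_+''(1)=\mu_-g_-''(1)$. Hence
\[
[\mathrm T(\mathcal V,\Pi)]e=-[\Pi]e+O(1)=-\big(\lambda K+\sqrt\lambda\,N\big)Ye+O(1),
\]
where $K=\rho_-/\ell_-+\rho_+/\ell_+$ and $N=(\ell_-+\ell_+)\theta_0$. We choose
\[
\lambda=\lambda_0-\frac N{2K}\sqrt{\lambda_0},\qquad\lambda_0=i\sqrt{\sigma\kappa/K}.
\]
Then $\lambda K+\sqrt\lambda N+\sigma\kappa/\lambda=O(1)$ and $\operatorname{Re}\lambda\le-c\sigma^{1/4}$. For $\mathfrak c\in\mathbb C$, set
\[
v=\operatorname{Re}\big(\mathfrak c\exp(\lambda t)\mathcal V\big),\qquad\zeta=\operatorname{Re}\Big(\frac{\mathfrak c\exp(\lambda t)}{\eps\lambda}\Big)Y .
\]
Integration by parts gives iii). The only unbounded part of $\na\mathcal V$ is $r^{2-d}g_\pm''\,\na_SY\otimes e$, which gives ii). Finally, $v(0)\to(\operatorname{Re}\mathfrak c)\na q[Y]$ in $L^2$ and $\zeta(0)\to(\operatorname{Im}\mathfrak c)\sqrt{K/\kappa}\,Y$. So any initial values can be reached.
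\end{proof}

The rate $\operatorname{Re}\lambda$ is the one computed by Miller and Scriven \cite{MS} in the linear theory.

\subsection{The deficit relative to the oscillating shape}
We set $\Phi:=\beta r^{-2}\cL\zeta$ and
\[
\mathcal P:=\sigma\cD-\frac1\eps\int(\chi-1_B)\Phi+\frac12\int_S\zeta\cL\zeta .
\]
Since $a\le C\eps$, we have $\sigma\cD\le\mathcal P+C\omega$. The next lemma handles the large gradient of $v$.

\begin{lemma}\label{lem_P}
There is $C_1$ such that $0\le\sigma\cT\le C(\mathcal P+C_1\eps)$ for a.e.\ $t$.
\end{lemma}
\begin{proof}
Using \eqref{pol}, choose a smooth, compactly supported, divergence-free $\psi$, linear in $\zeta(t)$, with $\psi\cdot e=\zeta(t)$ on $S$. Let $\Xi$ be the flow of $-\psi$ at time $\eps$, and let $E':=\Xi(E)$. Put $j(x,s):=|\operatorname{Cof}\na\Xi(x)\,s|$. Let $V'$ be the image of $jV$ under the map $(x,s)\mapsto(\Xi(x),\operatorname{Cof}\na\Xi(x)\,s/j)$. By Piola's identity, $(E',V')$ is a pair.

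We expand
\[
j=1-\eps(\mathrm{Id}-s\otimes s):\na\psi+\eps^2j_2(x,s)+O(\eps^3),
\]
with $j_2$ smooth. By Lemma \ref{lem_var} and \eqref{coer}, $\delta V[\psi]=\int(\chi-1_B)\Phi+O(\eps^2)$. Next,
\[
j_2(x,s)=\beta j_2(x,e)\,e\cdot s+O(|s-e|+m).
\]
So \eqref{compat} and \eqref{coer} give $\int j_2\,dV=\int_Sj_2(x,x)+O(\eps)$. The integral over $S$ is half the second variation of the area of the sphere under a volume-preserving flow. It equals $\frac12\int_S\zeta\cL\zeta$, see \cite{BdC}. The deficit $\cD'$ of $(E',V')$ therefore satisfies
\[
\sigma\cD'=\mathcal P+O(\eps).
\]

We apply Lemma \ref{lem_coer} to $(E',V')$. Its center is $O(\eps)$, because $|E'\triangle B|\le C\eps$. Also, $\Xi$ moves points and directions by $O(\eps)$. Thus \eqref{coer} gives $\cT\le C\cD'+C\eps^3$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By \eqref{apriori} and Lemma \ref{lem_wave}, $z$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. We call a term \emph{negligible} if it is bounded by
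\[
C\sigma^{1/12}\omega\big(1+\|u\|_{H^1}+\|z\|_{H^1}\big).
\]
As $\|\omega\|_{L^2(0,T)}\le C\sigma^{-1/8}$, the time integral of such a term is $O(\sigma^{-1/24})$. We now estimate $\mathcal R[v]$.

The trace inequality $\|\phi\|_{L^2(\pa B_r)}^2\le C\|\phi\|\,\|\phi\|_{H^1}$, for $|r-1|\le\frac18$, gives
\[
\int|z|\,|u-\dot y|\,|\na v|\le C\omega\big(1+\|z\|_{H^1}^{1/2}\big)\big(1+\|u\|_{H^1}^{1/2}\big),
\]
which is negligible. Replacing $\rho$ and $\mu$ by $\rho_B$ and $\mu_B$ in the other bulk terms costs
\[
C\omega\big(\eps^{-1}a^{5/6}+\sigma^{1/4}a^{1/2}\big)\|z\|_{H^1},
\]
which is negligible because $a\le C\eps$. By Lemma \ref{lem_wave} iii), up to a negligible term, these bulk terms then equal
\[
\frac1\eps\int_S(\cL\zeta)\,z\cdot e=\frac1\eps\int_B(u-\dot y)\cdot\na\Phi-\frac12\frac d{dt}\int_S\zeta\cL\zeta .
\]
Here we used that $\cL\zeta$ is orthogonal to $w\cdot e$ and to $\dot y\cdot e$. We apply \eqref{trick} with $F=\Phi/\eps$. Its last term is at most $C\omega\eps^{-1}a^{5/6}(1+\|u\|_{L^6})$, hence negligible.

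Finally, Lemma \ref{lem_var}, Lemma \ref{lem_wave} ii) and \eqref{coer} give
\[
\sigma\,\delta^+V[v]\le\frac1\eps\int(\chi-1_B)\pa_t\Phi+C\omega\,\sigma\cD+C\sigma^{1/4}\omega\,\sigma\cT .
\]
The first term on the right cancels the middle term of \eqref{trick}. The second is negligible. We have shown that, up to negligible terms,
\[
\mathcal R[v]\le\frac d{dt}\Big(\frac1\eps\int(\chi-1_B)\Phi-\frac12\int_S\zeta\cL\zeta\Big)+C\sigma^{1/4}\omega\,\sigma\cT .
\]

Let $\mathcal E:=\frac12\int\rho|z|^2+\mathcal P+C_1\eps$, which is nonnegative by Lemma \ref{lem_P}. The assumptions on the data give $\mathcal E(0)\to0$. By dominated convergence, $\int_0^T\Lambda\omega\to0$. Hence \eqref{RE2} and Lemma \ref{lem_P} yield
\[
\mathcal E(t)+\frac{\mu_*}2\int_0^t\|\na z\|^2\le o(1)+C\int_0^t\big(\Lambda+\sigma^{1/4}\omega\big)\mathcal E ,
\]
uniformly in $t$. The integral of $\sigma^{1/4}\omega$ is bounded independently of $\sigma$. By Gronwall's lemma, $\mathcal E\to0$ in $L^\infty(0,T)$ and $\na z\to0$ in $L^2$. The claims on $y$ and $\cD$ follow from \eqref{center} and from $\sigma\cD\le\mathcal E+C\omega$.\qed

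\appendix
\section{The stationary problem}\label{appA}
\begin{lemma}\label{lem_ell}
Let $k\in\{0,1\}$ and $F\in H^k_*$. Let $w\in\HH^1$ satisfy $\mathfrak a(w,\phi)=\int F\cdot\phi$ for all $\phi\in\HH^1$. Then $\|w\|_{H^{k+2}_*}\le C(\|F\|_{H^k_*}+\|w\|_{H^1})$. There is a pressure $p$ with $\na p\in H^k_*$ such that $-\dv\mathrm T(w,p)=F$ off $S$ and the interface conditions of \eqref{relaxed} hold.
\end{lemma}
\begin{proof}
On each side of $S$, $w$ solves a Stokes system. By the regularity theory of the Dirichlet problem in the ball and in its exterior \cite[Chapters IV, V]{Gal}, it is enough to bound $w|_S$ in $H^{k+3/2}(S)$.

Consider the flow that rotates a coordinate plane by the angle $\vartheta\,\eta(r)$, where $\eta=1$ for $r\le2$ and $\eta=0$ for $r\ge3$. It preserves volume. Let $\mathcal S_\vartheta$ be the push-forward of vector fields by this flow, which preserves $\HH^1$. The difference $\mathfrak a(\mathcal S_\vartheta w,\phi)-\mathfrak a(w,\mathcal S_{-\vartheta}\phi)$ is an integral over $2\le r\le3$, bounded by $C|\vartheta|\|w\|_{H^1}\|\phi\|_{H^1}$.

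Testing with difference quotients, we find that $\tilde w:=\pa_\vartheta\mathcal S_\vartheta w|_{\vartheta=0}$ is bounded in $\HH^1$. Near $S$ it equals $Z_{ij}w$, so $w|_S\in H^{3/2}$. This is the case $k=0$. If $k=1$, then $\tilde w$ solves the same problem with a right-hand side bounded in $L^2$ by $C(\|F\|_{H^1_*}+\|w\|_{H^2_*})$. Hence $\tilde w\in H^2_*$ and $w|_S\in H^{5/2}$.

Integration by parts now gives $\int_S[\mathrm T(w,p)]e\cdot\phi=0$ for all $\phi\in\HH^1$. The traces of such $\phi$ include all smooth tangent fields and all constants. This yields the interface conditions.
\end{proof}

\section{Existence of varifold solutions}\label{appB}
Let $(\psi_j)$ be linearly independent, smooth, compactly supported, divergence-free fields. We choose them so that every such field is a $C^1$ limit of their linear combinations, with supports in a fixed compact set. We look for $u_N=\sum_{j\le N}c_j(t)\psi_j$, with flow $\Xi_t$. We let $E_N(t)=\Xi_t(E_0)$, and we take for $V_t$ the surface measure of this set. We impose \eqref{mom} for $\psi_1,\dots,\psi_N$, and $u_N(0)$ is the projection of $u_0$ in $L^2(\rho(0)dx)$.

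After pulling back to $E_0$ and $\pa^*E_0$, this is a locally Lipschitz differential equation for $(\Xi-\mathrm{id},c)\in C^1_b\times\R^N$. As $\frac d{dt}P(E_N)=\delta V[u_N]$, relation \eqref{energy} holds with equality, and the solution is global.

The functions $\chi_N$ are bounded in $L^\infty(0,T;BV)$. By the transport equation they are equicontinuous in $H^{-1}$. Testing that equation with dilated cutoffs shows that no mass escapes to infinity. A subsequence therefore converges to some $\chi$ in $C([0,T];L^1)$.

The functions $\int\rho_Nu_N\cdot\psi_j$ are equicontinuous, so we may assume that they converge uniformly. For fixed $t$, their limits determine any weak $L^2$ limit point of $u_N(t)$, because that limit point is divergence-free. Hence $u_N(t)\rightharpoonup u(t)$ for every $t$. Together with the bound in $L^2(0,T;H^1)$ and Ehrling's lemma, this gives $u_N\to u$ in $L^2(0,T;L^2_{loc})$.

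Finally, the varifolds converge weakly-$*$ in $L^\infty(0,T)$ with values in measures. We pass to the limit in \eqref{compat}, \eqref{mom} and the transport equation. Inequality \eqref{energy} follows by lower semicontinuity.

\end{document}
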